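\documentclass[a4paper,twoside,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{Resolving the Siblings-on-Cycles Conjecture\\ by Means of Polybox Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{tw}{\sc Theorem}[section]
\newtheorem{lemat}[tw]{\sc Lemma}
\newtheorem{wn}[tw]{\sc Corollary}

\def\proof{\noindent \textit{Proof.\,\,\,}}
\def\qed{\hfill{$\square$}\medskip}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\def\ce{\mathbb{C}}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\def\id{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a digraph are siblings if they have a common parent. A digraph is a siblings-on-cycles graph if each of its directed cycles contains two siblings. A digraph is admissible if it is the causal structure of a faithful and consistent quantum causal model. In 2023, Tselentis and Baumeler proved that admissible digraphs are siblings-on-cycles graphs and conjectured the converse. They confirmed it for digraphs whose cycles have no chords and, by computer, for small digraphs. We prove the conjecture for all digraphs, and we show that every arc can be made a noiseless quantum channel of any prescribed dimension. The proof rests on a property of polybox codes, which come from the study of Keller's cube tiling conjecture. We also determine the digraphs that force a classical deterministic process to have non-causal correlations, and the digraphs that arise from cube tilings of $\er^d$.
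\end{abstract}

\section{Introduction}

Let $D$ be a digraph on $[d]=\{1,\ldots,d\}$. If $j\to k$ is an arc, then $j$ is a {\it parent} of $k$ and $k$ is a {\it child} of $j$. We write $\Pa(k)$ and $\Ch(k)$ for the sets of parents and children of $k$. Two distinct vertices with a common parent are {\it siblings}. A {\it cycle} is always directed and has no repeated vertices. We call $D$ a {\it siblings-on-cycles graph} if every cycle of $D$ contains two siblings; their common parent may lie on the cycle or off it. Such a digraph has no loops. A cycle of length two is not a siblings-on-cycles graph, but the complete digraph on three vertices is one.

In 2012, Oreshkov, Costa and Brukner \cite{OCB} described the most general way of connecting parties that obey quantum theory locally, when no global causal order is assumed. Barrett, Lorenz and Oreshkov \cite{BLO} introduced causal models for such processes. In these models an arc $j\to k$ says that the output of party $j$ influences the input of party $k$. Cycles are allowed, but some of them lead to paradoxes. A digraph is {\it admissible} if it carries a paradox-free model in which every arc is a true influence (the precise definition is in Subsection 2.3).

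In 2023, Tselentis and Baumeler \cite{TB} proved that every admissible digraph is a siblings-on-cycles graph, and they conjectured that there is no other obstruction. They proposed an explicit model, proved it consistent when no cycle has a chord, and tested it by computer on small digraphs. We know of no earlier proof for arbitrary digraphs. Our main result is

\begin{tw}
\label{main}
A digraph is admissible if and only if it is a siblings-on-cycles graph. For such a digraph and any $m\geq 1$ the model can be chosen so that each vertex is able to receive, without noise, an $m$-dimensional quantum system from all its parents at once.
\end{tw}

The heart of the theorem is a statement about finite sets. Let $O=O_1\times\cdots\times O_d$ and $I=I_1\times\cdots\times I_d$ be products of finite non-empty sets of {\it outputs} and {\it inputs}. A mapping $\omega=(\omega_1,\ldots,\omega_d)\colon O\to I$ is a {\it process function} (\cite{BW}) if for all mappings $\mu_k\colon I_k\to O_k$, $k\in[d]$, the system
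\begin{equation}
\label{fp}
x_k=\mu_k(\omega_k(x)),\qquad k\in[d],
\end{equation}
has exactly one solution $x\in O$. The digraph $D(\omega)$ has an arc $j\to k$ whenever $\omega_k$ depends on $x_j$.

Given a digraph $D$ and a finite non-empty set $M$ of {\it messages}, let
$$
O_j=\{\bot\}\cup(\Ch(j)\times M)\qquad{\rm and}\qquad I_k=\{\bot\}\cup M^{\Pa(k)}.
$$
We say that the output $(k,a)$ {\it selects} $k$. The {\it selection function} $\sigma\colon O\to I$ is given by
\begin{equation}
\label{sel}
\sigma_k(x)=\begin{cases}(a_j)_{j\in\Pa(k)} & \text{if $x_j=(k,a_j)$ for every $j\in\Pa(k)$,}\\ \bot & \text{if some $x_j$, $j\in \Pa(k)$, does not select $k$.}\end{cases}
\end{equation}
If all parents of $k$ select $k$ and one of them changes its output to $\bot$, then $\sigma_k$ changes. Hence $D(\sigma)=D$. For $|M|=1$ this is the model whose consistency was conjectured in \cite{TB}.

\begin{tw}
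\label{class}
For every $M$, the selection function of $D$ is a process function if and only if $D$ is a siblings-on-cycles graph.
\end{tw}

We follow the method by which Kisielewicz \cite{Kis} studied Keller's conjecture in dimension seven. A configuration is written down as a system of abstract words, the words are realized as boxes of equal volume, and the structure of the system is read off from the volumes of their intersections. We show that $2^d$ such boxes either form a partition or overlap by a definite amount (Theorem \ref{gap}). A minimal paradox has just enough room for this amount, and that determines its structure (Theorem \ref{anti}).

The closest earlier results come from other fields. For two-element sets $I_k$ and $O_k$, Theorem \ref{anti} is a form of Richard's theorem on self-dual subnetworks of Boolean networks \cite{Ri}; the pseudo unique sink orientations of Bosshard and G\"artner \cite{BG} describe the same phenomenon. The passage from self-duality to a cycle, which we use in Section 4, appears in Richard's treatment of conjunctive networks (\cite{Ri}, see also \cite{RR}). In fact, once the mappings $\mu_k$ are fixed, the case $|M|=1$ of Theorem \ref{class} can also be deduced from his results. We have not seen this connection with the conjecture made before. Our proof does not use these results and works for arbitrary alphabets, which we need for quantum channels.

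Some process functions produce correlations that no ordering of the parties can explain, even an ordering chosen adaptively. Those that never do so are called {\it causal} (Subsection 2.4). Sufficient conditions on the digraph for either behaviour were given in \cite{TB}, and a further one for causality in \cite{BW2}. Call a non-empty set $U\subseteq[d]$ {\it autonomous} if every vertex of $U$ has a parent in $U$ and no vertex outside $U$ has two children in $U$. The condition for non-causality in \cite{TB} corresponds to an autonomous set which is the vertex set of a cycle. We obtain an exact criterion:

\begin{tw}
\label{caus}
For a siblings-on-cycles graph $D$ the following are equivalent:

\smallskip
$(i)$ $D$ has an autonomous set;

\smallskip
$(ii)$ no process function $\omega$ with $D(\omega)=D$ is causal;

\smallskip
$(iii)$ the selection function of $D$ is not causal.
\end{tw}

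This describes the digraphs that force non-causal correlations. We do not determine which digraphs merely permit them.

Theorem \ref{class} also has a geometric form. Let $[0,1)^d+T$ be a cube tiling of $\er^d$. Each $x\in\zet^d$ lies in exactly one cube, whose translation vector we write as $x-\omega^T(x)$ with $\omega^T(x)\in[0,1)^d$. Thus $j\to k$ is an arc of $D(\omega^T)$ when the shift of the cubes in direction $k$ varies somewhere along direction $j$.

\begin{wn}
\label{til}
A digraph on $[d]$ equals $D(\omega^T)$ for some cube tiling $[0,1)^d+T$ of $\er^d$ if and only if it is a siblings-on-cycles graph.
\end{wn}

Section 2 collects the definitions and a few preliminary lemmas. Section 3 contains the structural results, and Section 4 applies them to the selection function. In Section 5 we prove Theorem \ref{main} and the remaining statements, and we observe that admissibility is coNP-complete.

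\section{Basic notions}

\subsection{Polybox codes and their realizations}

The notions of this subsection are taken from \cite{Kis,KP}. Let $S$ be a finite alphabet with a {\it complementation}, that is, an involution $s\mapsto s'$ without fixed points. Words $u,v\in S^d$ are {\it dichotomous} if $u_i=v_i'$ for at least one $i$. A set of pairwise dichotomous words is a {\it polybox code}.

Let $ES$ be the family of those subsets of $S$ that contain exactly one letter of each pair $\{s,s'\}$, and let $Es$ consist of the members of $ES$ containing $s$. The {\it equicomplementary realization} of a word $v\in S^d$ is the box $\breve v=Ev_1\times\cdots\times Ev_d\subseteq(ES)^d$. We denote by $\mathbb P$ the uniform probability measure on $(ES)^d$ and by $\mathbb E$ the corresponding mean. Put
$$
g(u,v)=\prod_{i=1}^d g(u_i,v_i),\qquad{\rm where}\qquad
g(s,t)=\begin{cases}2&\text{if $t=s$,}\\ 0&\text{if $t=s'$,}\\ 1&\text{otherwise.}\end{cases}
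$$
The choices made in distinct pairs $\{s,s'\}$ are independent. Therefore
\begin{equation}
\label{vol}
\mathbb P(\breve v)=2^{-d}\qquad{\rm and}\qquad \mathbb P(\breve u\cap\breve v)=4^{-d}g(u,v).
\end{equation}
In particular, the boxes of a polybox code with $2^d$ words form a partition of $(ES)^d$.

\subsection{Process functions and bad pairs}

Let $\omega\colon O\to I$ be any mapping. For $\mu=(\mu_1,\ldots,\mu_d)$ let $\fix(\mu)$ be the number of solutions of (\ref{fp}). Suppose that complex numbers $t_k(o|i)$, where $o\in O_k$ and $i\in I_k$, satisfy $\sum_o t_k(o|i)=1$ for all $k$ and $i$. Put
$$
w(\mu)=\prod_{k=1}^d\prod_{i\in I_k}t_k(\mu_k(i)|i).
$$
These weights sum to one. For a fixed $x\in O$, the weights of those $\mu$ for which $x$ solves (\ref{fp}) sum to $\prod_k t_k(x_k|\omega_k(x))$. Hence
\begin{equation}
\label{sum}
\sum_{x\in O}\;\prod_{k=1}^d t_k(x_k|\omega_k(x))=\sum_\mu w(\mu)\fix(\mu).
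\end{equation}
If $\omega$ is a process function, then both sides equal one.

For $x,y\in O$ let $\Delta(x,y)=\{k\in[d]\colon x_k\neq y_k\}$. Two distinct points $x,y$ form a {\it bad pair} for $\omega$ if
$$
\omega_k(x)\neq\omega_k(y)\qquad\text{for every }k\in\Delta(x,y).
$$
The next two lemmas are essentially known (compare \cite{BT,KB} and \cite{TB}, respectively). We include their short proofs.

\begin{lemat}
\label{bad}
A mapping $\omega\colon O\to I$ is a process function if and only if it has no bad pair.
\end{lemat}
\proof If $x,y$ is a bad pair, then the requirements $\mu_k(\omega_k(x))=x_k$ and $\mu_k(\omega_k(y))=y_k$ are compatible for every $k$. So $\fix(\mu)\geq2$ for some $\mu$.

Conversely, two distinct solutions of (\ref{fp}) form a bad pair. Thus, if there is no bad pair, then $\fix(\mu)\leq1$ for all $\mu$. By (\ref{sum}) with $t_k(o|i)=1/|O_k|$, the average of $\fix(\mu)$ is one. Hence $\fix(\mu)=1$ for all $\mu$.
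\qed

\begin{lemat}
\label{nec}
If $\omega$ has no bad pair, then $D(\omega)$ is a siblings-on-cycles graph. This is also true when the sets $O_k$ and $I_k$ are infinite.
\end{lemat}
\proof Suppose that $Z$ is a cycle of $D(\omega)$, possibly a loop, which contains no siblings. Then the sets $\Pa(k)$, $k\in Z$, are pairwise disjoint. For each $k\in Z$ choose two assignments of outputs on $\Pa(k)$ that differ only at the predecessor of $k$ on $Z$ and give different values of $\omega_k$. Let $x$ extend all the first assignments and let $y$ extend all the second ones, with $x_j=y_j$ at the remaining positions. Then $\Delta(x,y)$ is the vertex set of $Z$, and $x,y$ is a bad pair.
\qed

\subsection{Quantum causal models}

We recall the definitions of \cite{BLO,TB}. A {\it quantum causal model} on $D$ assigns to each vertex $k$ a finite-dimensional input space $A_k$, a finite-dimensional output space $B_k$, and a positive semidefinite operator $\rho_k$ on $A_k\otimes\bigotimes_{j\in\Pa(k)}B_j$ with $\Tr_{A_k}\rho_k=\id$. Thus $\rho_k$ is the Choi operator of a channel from the outputs of the parents of $k$ to the input of $k$. The operators $\rho_k$, extended by identities to $\bigotimes_k(A_k\otimes B_k)$, are required to commute.

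The model is {\it faithful} if there is no arc $j\to k$ for which $\rho_k$ has the form $\rho\otimes\id_{B_j}$. It is {\it consistent} if
\begin{equation}
\label{cons}
\Tr\,[\rho_1\cdots\rho_d\,(\tau_1\otimes\cdots\otimes\tau_d)]=1
\end{equation}
for all positive semidefinite operators $\tau_k$ on $A_k\otimes B_k$ with $\Tr_{B_k}\tau_k=\id$. In other words, the total probability is one whatever channels the parties apply. The digraph $D$ is {\it admissible} if it carries a faithful and consistent model. The necessity part of Theorem \ref{main} is the following result of Tselentis and Baumeler \cite{TB}:

\begin{tw}
\label{tb}
Every admissible digraph is a siblings-on-cycles graph. \hfill{$\square$}
\end{tw}

\subsection{Causal correlations}

Let party $k$ have a setting $s_k$ and a result $r_k$, both taken from finite sets. A {\it correlation} is a conditional probability distribution $p(r|s)$. Following \cite{AGCB,OG}, every correlation of one party is {\it causal}, and a correlation of $d\geq2$ parties is {\it causal} if it is a convex combination of correlations of the form
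\begin{equation}
\label{first}
p_k(r_k|s_k)\;p_{r_k,s_k}(r_{k^c}|s_{k^c}).
\end{equation}
Here $k\in[d]$, $k^c=[d]\setminus\{k\}$, and each $p_{r_k,s_k}$ is a causal correlation of the parties in $k^c$.

Let $\omega$ be a process function, and let $q_k(r_k,x_k|s_k,i_k)$ be conditional distributions, where $x_k\in O_k$ and $i_k\in I_k$. By (\ref{sum}), the formula
\begin{equation}
\label{corr}
p(r|s)=\sum_{x\in O}\;\prod_{k=1}^d q_k(r_k,x_k|s_k,\omega_k(x))
\end{equation}
defines a correlation. We call $\omega$ {\it causal} if all correlations (\ref{corr}) are causal.

Let $U\subseteq[d]$ be non-empty, and fix an output $y_j$ for every $j\notin U$. The components $\omega_k$, $k\in U$, regarded as functions of $(x_j)_{j\in U}$, form a {\it slice} of $\omega$ on $U$. A bad pair for a slice extends to a bad pair for $\omega$. So, by Lemma \ref{bad}, slices of a process function are process functions. The following recursive description of causality is standard (compare \cite{BW2,TB}).

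\begin{lemat}
\label{slice}
A process function is causal if and only if each of its slices has a constant component.
\end{lemat}
\proof Both implications are proved by induction on $d$. For $d=1$ both conditions hold, since $D(\omega)$ has no loop by Lemmas \ref{bad} and \ref{nec}.

Suppose that each slice has a constant component. Taking $U=[d]$, we find $k$ such that $\omega_k$ has a constant value $i$. Then (\ref{corr}) becomes
$$
p(r|s)=\sum_{x_k\in O_k}q_k(r_k,x_k|s_k,i)\,p^{x_k}(r_{k^c}|s_{k^c}),
$$
where $p^{x_k}$ is a correlation of the slice on $k^c$ determined by $x_k$. Each $p^{x_k}$ is causal by the induction hypothesis, and convex combinations of causal correlations are causal. Hence $p$ has the form (\ref{first}).

For the converse, let every party output its setting and report its input. The resulting correlation $p_\omega$ gives $r=\omega(s)$ with probability one. We show that if $p_\omega$ is causal, then each slice has a constant component. Being deterministic, $p_\omega$ is an extreme point of the set of correlations, so it has the form (\ref{first}) for some $k$. Then $\omega_k(s)$ depends on $s_k$ alone. As $D(\omega)$ has no loop, $\omega_k$ is constant. This settles the slices on sets containing $k$. Any other slice is a slice of some slice $\eta$ on $k^c$. The correlation $p_\eta$ is one of the factors $p_{r_k,s_k}$ in (\ref{first}), so it is causal, and the induction hypothesis applies to $\eta$.
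\qed

\section{Systems of $2^d$ words}

We begin with an estimate of Schwartz--Zippel type (compare \cite{Sch}). By $1_{\breve v}$ we denote the indicator function of the box $\breve v$.

\begin{lemat}
\label{sz}
Let $F\colon(ES)^d\to\er$ be a linear combination of the functions $1_{\breve v}$, $v\in S^d$. If $F$ is not identically zero, then $\mathbb P(F\neq0)\geq2^{-d}$.
\end{lemat}
\proof Let $d=1$, and pick one letter $s_1,\ldots,s_n$ from each complementary pair. Since $1_{Es'}=1-1_{Es}$, we have $F=c_0+\sum_{l=1}^n c_l1_{Es_l}$. If $c_1=\cdots=c_n=0$, then $F$ vanishes nowhere. Otherwise take $l\geq1$ with $c_l\neq0$. Exchanging $s_l$ and $s_l'$ splits $ES$ into pairs, and the two values of $F$ on a pair differ by $c_l$. So $F\neq0$ on at least half of $ES$.

Let $d>1$, and choose $(y_0,z_0)\in ES\times(ES)^{d-1}$ with $F(y_0,z_0)\neq0$. By the case $d=1$, we have $F(y,z_0)\neq0$ for at least half of all $y\in ES$. For each such $y$ the function $F(y,\cdot)$ is not identically zero. By induction, it is non-zero on at least a fraction $2^{-(d-1)}$ of $(ES)^{d-1}$.
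\qed

The next theorem says that $2^d$ words cannot be arbitrarily close to a polybox code without being one.

\begin{tw}
\label{gap}
Let $(v^z)_{z\in Q}$ be a family of words in $S^d$, where $|Q|=2^d$. If $v^z$ and $v^t$ are not dichotomous for some $z\neq t$, then
$$
\sum_{z\neq t}g(v^z,v^t)\geq2^d,
$$
the sum being taken over ordered pairs of distinct elements of $Q$.
\end{tw}
\proof Let $N=\sum_{z\in Q}1_{\breve v^z}$ and $F=N-1$. By (\ref{vol}), $\mathbb EN=1$ and
$$
\mathbb EF^2=\mathbb EN^2-1=\sum_{z\neq t}\mathbb P(\breve v^z\cap\breve v^t)=4^{-d}\sum_{z\neq t}g(v^z,v^t).
$$
By assumption this number is positive, so $F$ is not identically zero. For any letter $s$, the constant $1$ is the sum of the functions $1_{\breve v}$ over $v\in\{s,s'\}^d$. Hence Lemma \ref{sz} applies to $F$. Since $F$ takes integer values, $\mathbb EF^2\geq\mathbb P(F\neq0)\geq2^{-d}$.
\qed

For distinct $x,y\in O$ let $Q(x,y)=\{x_1,y_1\}\times\cdots\times\{x_d,y_d\}$. This is a discrete cube of dimension $|\Delta(x,y)|$. The {\it antipode} $\bar z$ of a point $z\in Q(x,y)$ is the point of this cube that differs from $z$ at every position of $\Delta(x,y)$.

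\begin{tw}
\label{anti}
Let $x,y$ be a bad pair for a mapping $\omega\colon O\to I$, with $|\Delta(x,y)|$ as small as possible. Then $z,\bar z$ is a bad pair for every $z\in Q(x,y)$.
\end{tw}
\proof Put $\Delta=\Delta(x,y)$, $n=|\Delta|$ and $Q=Q(x,y)$. Take the alphabet $S=(I_1\cup\cdots\cup I_d)\times\{0,1\}$ with the complementation $(i,e)'=(i,1-e)$. To each $z\in Q$ assign the word $v^z$ of length $n$, with positions indexed by $k\in\Delta$, given by
$$
v^z_k=\begin{cases}(\omega_k(z),0)&\text{if $z_k=x_k$,}\\ (\omega_k(z),1)&\text{if $z_k=y_k$.}\end{cases}
$$
The letters $v^z_k$ and $v^t_k$ are complementary precisely when $z_k\neq t_k$ and $\omega_k(z)=\omega_k(t)$. Therefore, for distinct $z,t\in Q$, we have $g(v^z,v^t)>0$ if and only if $z,t$ is a bad pair.

By the minimality of $n$, this can happen only for $t=\bar z$. It does happen for the pair $x,y$, and so Theorem \ref{gap} gives
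\begin{equation}
\label{tight}
\sum_{z\in Q}g(v^z,v^{\bar z})\geq2^n.
\end{equation}
The words $v^z$ and $v^{\bar z}$ have different letters at every position, whence $g(v^z,v^{\bar z})\leq1$. The sum in (\ref{tight}) has $2^n$ terms. Thus each of them equals one, and each pair $z,\bar z$ is bad.
\qed

\section{The selection function}

\noindent{\it Proof of Theorem \ref{class}}. If $\sigma$ is a process function, then $D=D(\sigma)$ is a siblings-on-cycles graph by Lemmas \ref{bad} and \ref{nec}.

Now let $D$ be a siblings-on-cycles graph, and suppose that $\sigma$ is not a process function. By Lemma \ref{bad} it has a bad pair. Choose a bad pair $x,y$ for which $\Delta=\Delta(x,y)$ has the least cardinality, and let $Q=Q(x,y)$.

\smallskip
{\sc Claim.} Every $k\in\Delta$ has a parent $\pi(k)\in\Delta$ such that:

\smallskip
$(a)$ for every $j\in\Pa(k)$, at least one of $x_j,y_j$ selects $k$;

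\smallskip
$(b)$ for every $j\in\Pa(k)\setminus\{\pi(k)\}$, both $x_j$ and $y_j$ select $k$.

\smallskip
To prove the claim, let $Q_k=\{z\in Q\colon\sigma_k(z)\neq\bot\}$. By Theorem \ref{anti}, $\sigma_k(z)\neq\sigma_k(\bar z)$ for every $z\in Q$. So $Q_k$ meets every pair of antipodes, and
\begin{equation}
\label{half}
|Q_k|\geq|Q|/2.
\end{equation}
By (\ref{sel}), $Q_k$ is a box $R_1\times\cdots\times R_d$. For $j\in\Pa(k)$ the side $R_j$ consists of those elements of $\{x_j,y_j\}$ that select $k$, and for all other $j$ it equals $\{x_j,y_j\}$. By (\ref{half}) no side is empty, which is $(a)$. Each $j$ with $R_j\neq\{x_j,y_j\}$ is therefore a parent of $k$ lying in $\Delta$, and it halves the size of the box. By (\ref{half}) there is at most one such $j$. If there is one, we take it as $\pi(k)$. If there is none, we take as $\pi(k)$ any parent of $k$ in $\Delta$; such a parent exists because $\sigma_k(x)\neq\sigma_k(y)$. In both cases $(b)$ holds, and the claim follows.

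\smallskip
The mapping $\pi\colon\Delta\to\Delta$ has a periodic orbit $Z$. The arcs $\pi(k)\to k$, $k\in Z$, form a cycle of $D$. Hence there are distinct $k,l\in Z$ with a common parent $j$. Since $\pi$ is injective on $Z$, we have $\pi(k)\neq\pi(l)$, and we may assume that $j\neq\pi(k)$. By $(b)$, both $x_j$ and $y_j$ select $k$. By $(a)$ applied to $l$, one of them selects $l$. This is impossible, as an output selects at most one vertex.
\qed

\section{The proof of Theorem \ref{main}}

\noindent{\it Proof of Theorem \ref{main}}. In view of Theorem \ref{tb}, it remains to construct a model on a given siblings-on-cycles graph $D$. Fix $m\geq1$ and let
$$
B_j=\ce^{\{\bot\}\cup\Ch(j)}\otimes\ce^m,\qquad A_k=\ce\oplus\bigotimes_{j\in\Pa(k)}\ce^m.
$$
The two factors of $B_j$ are the {\it address register} and the {\it message register} of $j$. Let $N_k$ be the projection onto the first summand of $A_k$. The operator
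$$
\Omega=\sum_{a,b=1}^m|a\rangle\langle b|\otimes|a\rangle\langle b|
$$
on $\ce^m\otimes\ce^m$ is the Choi operator of the identity channel. It is positive semidefinite, and its partial trace over the first factor is $\id$. For an arc $j\to k$ let $\Omega_{jk}$ be a copy of $\Omega$ whose first factor is the $j$th factor in the second summand of $A_k$, and whose second factor is the message register of $j$. Let $P_k$ be the projection onto the subspace on which all parents of $k$ have the address $k$. We define
\begin{equation}
\label{rho}
\rho_k=N_k\,(\id-P_k)+\Big(\bigotimes_{j\in\Pa(k)}\Omega_{jk}\Big)P_k,
\end{equation}
where the tensor product is extended by zero on the first summand of $A_k$.

Clearly, $\rho_k\geq0$ and $\Tr_{A_k}\rho_k=(\id-P_k)+P_k=\id$. The corresponding channel reads the addresses of the parents of $k$ and, if all of them equal $k$, delivers the message registers to $k$ unchanged. This is the property required in the second part of the theorem.

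All the operators $\rho_k$ are block diagonal with respect to the vector of addresses. Within one block, $\rho_k$ acts only on $A_k$ and, possibly, on message registers whose address is $k$. These tensor factors are disjoint for distinct $k$, so the operators commute. If all parents of $k$ have the address $k$ and the address of one of them is changed to $\bot$, then the block of $\rho_k$ changes. Hence the model is faithful.

It remains to verify (\ref{cons}). Choose a basis $(F_a)_{a\in M}$ of the space of $m\times m$ matrices consisting of matrices of trace one, and write $\Omega=\sum_{a\in M}F_a\otimes G_a$. Taking the partial trace we get $\sum_aG_a=\id$. Let $\sigma\colon O\to I$ be the selection function of $D$ with the set of messages $M$. To its inputs and outputs we assign the following operators on $A_k$ and $B_j$:
$$
F^k(\bot)=N_k,\qquad F^k\big((a_j)_{j\in\Pa(k)}\big)=0\oplus\bigotimes_{j\in\Pa(k)}F_{a_j},
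$$
$$
G^j(\bot)=|\bot\rangle\langle\bot|\otimes\id,\qquad G^j(k,a)=|k\rangle\langle k|\otimes G_a.
$$
Then $\Tr F^k(i)=1$ for every $i\in I_k$, and $\sum_{o\in O_j}G^j(o)=\id$. Moreover,
\begin{equation}
\label{exp}
\rho_1\cdots\rho_d=\sum_{x\in O}\;\bigotimes_{k=1}^d\Big(F^k(\sigma_k(x))\otimes G^k(x_k)\Big).
\end{equation}
Indeed, fix the addresses and sum the right-hand side over the messages. If all parents of $k$ select $k$, then the summation over their messages gives $\bigotimes_{j\in\Pa(k)}\Omega_{jk}$. Otherwise the factor on $A_k$ is $N_k$. Every message register which is not delivered carries $\id$, either because its address is $\bot$ or because $\sum_aG_a=\id$. By (\ref{rho}), the result is the corresponding block of the left-hand side.

Let $\tau_1,\ldots,\tau_d$ be as in (\ref{cons}), and put $t_k(o|i)=\Tr[(F^k(i)\otimes G^k(o))\tau_k]$. Since $\Tr_{B_k}\tau_k=\id$, we have $\sum_ot_k(o|i)=\Tr F^k(i)=1$. By (\ref{exp}), the trace in (\ref{cons}) equals
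$$
\sum_{x\in O}\;\prod_{k=1}^d t_k(x_k|\sigma_k(x)).
$$
By Theorem \ref{class}, $\sigma$ is a process function. Hence this sum equals one by (\ref{sum}), where the numbers $t_k(o|i)$ were not required to be non-negative. The model is consistent.
\qed

\noindent{\it Proof of Theorem \ref{caus}}. $(i)\Rightarrow(ii)$. Let $U$ be autonomous, and let $\omega$ be a process function with $D(\omega)=D$. Each $k\in U$ has a parent in $U$. So the outputs on $\Pa(k)\setminus U$ can be fixed in such a way that $\omega_k$ remains non-constant. The sets $\Pa(k)\setminus U$, $k\in U$, are pairwise disjoint, and hence all these choices can be made together. Fixing the other outputs outside $U$ arbitrarily, we obtain a slice without a constant component. By Lemma \ref{slice}, $\omega$ is not causal.

$(ii)\Rightarrow(iii)$. By Theorem \ref{class}, $\sigma$ is a process function, and $D(\sigma)=D$.

$(iii)\Rightarrow(i)$. By Lemma \ref{slice}, there are a non-empty set $U$ and outputs $y_j$, $j\notin U$, such that the resulting slice of $\sigma$ has no constant component. Then each $k\in U$ has a parent in $U$. Moreover, $y_j$ selects $k$ for every $j\in\Pa(k)\setminus U$, since otherwise $\sigma_k$ would equal $\bot$ on the whole slice. Therefore no $j\notin U$ has two children in $U$, and $U$ is autonomous.
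\qed

\noindent{\it Proof of Corollary \ref{til}}. By Keller's theorem \cite{Ke}, any two distinct translation vectors of a cube tiling differ by a non-zero integer in some coordinate. For the vectors $x-\omega^T(x)$ and $y-\omega^T(y)$ this means that $x_k\neq y_k$ and $\omega^T_k(x)=\omega^T_k(y)$ for some $k$. So $\omega^T$ has no bad pair, and $D(\omega^T)$ is a siblings-on-cycles graph by Lemma \ref{nec}.

Conversely, let $\sigma$ be the selection function of a siblings-on-cycles graph $D$. Identify $O_k$ with $\zet/n_k\zet$, where $n_k=|O_k|$, and identify $I_k$ with a subset of $[0,1)$. In this way $\sigma$ becomes a periodic mapping from $\zet^d$ to $[0,1)^d$. Let $T=\{x-\sigma(x)\colon x\in\zet^d\}$. A point $z\in\er^d$ belongs to $[0,1)^d+x-\sigma(x)$ if and only if
\begin{equation}
\label{floor}
x_k=\lfloor z_k+\sigma_k(x)\rfloor\qquad\text{for every }k\in[d].
\end{equation}
Reducing the $k$th equation modulo $n_k$, we get the system (\ref{fp}) with $\mu_k(i)=\lfloor z_k+i\rfloor\bmod n_k$. By Theorem \ref{class} it has exactly one solution. The right-hand side of (\ref{floor}) depends only on the residues of $x$, so this solution lifts to exactly one solution of (\ref{floor}). Thus $[0,1)^d+T$ is a cube tiling, and $\omega^T=\sigma$.
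\qed

Finally, Theorem \ref{main} determines the complexity of recognizing admissible digraphs.

\begin{wn}
Deciding whether a digraph is admissible is {\rm coNP}-complete.
\end{wn}
\proof By Theorem \ref{main}, a digraph is not admissible precisely when it has a cycle without siblings. So the problem is in coNP. The following problem is NP-complete (\cite{GMO}): given an acyclic digraph $G$, two vertices $a,b$ and a list of forbidden pairs of vertices, decide whether some path from $a$ to $b$ contains no forbidden pair.

Add the arc $b\to a$ to $G$ and subdivide every arc once. Then, for each forbidden pair, add a new vertex without parents whose children are the two members of the pair. The cycles of the resulting digraph $D$ correspond to the paths from $a$ to $b$ in $G$. Two siblings in $D$ either form a forbidden pair or subdivide two arcs with the same tail, and in the latter case they do not lie on one cycle. Hence $D$ is admissible if and only if every path from $a$ to $b$ contains a forbidden pair.
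\qed

\end{document}
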